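\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\Hull}{\operatorname{Hull}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{On the outer oval of a maximally inflected hyperbolic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arroyo, Brugall\'e and L\'opez de Medrano showed that every integer between $4$ and $2d^2-2d$ is the number of line segments bounding the convex hull of some non-singular maximally inflected hyperbolic curve of degree $2d$. In this note we give a simpler proof, which needs only sign changes, uniform convergence and Klein's inequality. We also reprove their classification in degree $6$, without braids or patchworking. The obstruction we obtain holds in every even degree greater than $2$: the outer oval has at least six real inflection points.
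\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a non-singular real algebraic curve of degree $\delta\ge 2$ in $\RP$, and let $c_p$ be the order of contact of $C$ with its tangent $T_p$ at a complex point $p$. Klein's formula \cite{Kle}, in the general form of \cite{Sch} and \cite{Vir}, reads
\begin{equation}\label{klein}
\sum_{p\text{ real}}(c_p-2)\;+\sum_{p\text{ non-real},\ T_p\text{ real}}(c_p-1)\;=\;\delta(\delta-2).
\end{equation}
It contains \emph{Klein's inequality}: the number of real inflection points does not exceed $\delta(\delta-2)$. When this bound is attained, $C$ is \emph{maximally inflected}; see \cite{KS} and \cite{BLdM}. Formula \eqref{klein} is the only non-elementary result used below, and Theorem \ref{main} needs only the inequality.

A real curve is \emph{hyperbolic} if all its intersections with the real lines through some real point off the curve are real. If it is non-singular of degree $2d$, its real part is a nest of $d$ ovals, the largest of which is the \emph{outer oval}.

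\subsection{Line segments in the boundary of the convex hull}

For a compact curve $C\subset\RR^2$, let $s(C)$ be the number of maximal line segments in the boundary of its convex hull $\Hull(C)$. Our first aim is a simpler proof of the main theorem of \cite{ABL}, which was prompted by a question of De Loera, Sturmfels and Vinzant \cite{DLSV}.

\begin{thm}[\cite{ABL}]\label{main}
For all positive integers $d$ and $r$ with $4\le r\le 2d(d-1)$, some non-singular maximally inflected hyperbolic curve $C\subset\RR^2$ of degree $2d$ satisfies $s(C)=r$.
\end{thm}

The proof is in Section \ref{sec:constr}. From \cite{ABL} we keep Hilbert's recursion for the equation of $C$, and the idea of hiding unwanted nodes inside the convex hull. In that paper, inflection points and convex hulls are followed through every step of the recursion. This requires the local analysis of inflection points at a smoothed generic node \cite{Ron}, genericity and convexity properties of all intermediate curves, and a second induction for the hulls.

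We need none of these. The positions of all nodes are prescribed in advance, and each node leaves behind a strict inequality between three points of the curve, which survives any uniformly small change. Inflection points and line segments are counted only once, on the final curve, by comparison with a fixed pair of ellipses. As in \cite{BLdM}, Klein's inequality turns a lower bound into an exact count.

\subsection{Hyperbolic sextics}

The other theorem of \cite{ABL} is the following.

\begin{thm}[\cite{ABL}]\label{sextic}
The possible numbers of real inflection points on the outer oval of a non-singular maximally inflected hyperbolic sextic in $\RP$ are $6,8,\dots,24$.
\end{thm}

The original proof uses pseudoholomorphic curves and the Alexander polynomial of a braid on $16$ strings for the lower bound, and patchworking for half of the examples. In Section \ref{sec:sextic} we replace the former by a winding number, and the latter by the method of Section \ref{sec:constr}. The lower bound is proved in every degree $2d\ge4$. Thus the outer oval can never be free of inflection points, which settles a problem left open in \cite{ABL}.

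\section{Construction of dented curves}\label{sec:constr}

We use polar coordinates $(t,\theta)$, and identify directions $\theta$ with points of the unit circle. For a function $h(\theta)$ and $a<b<c<a+\pi$, put
$$\Delta_h(a,b,c)=h(a)\sin(c-b)+h(c)\sin(b-a)-h(b)\sin(c-a).$$
If $h$ is smooth and $\kappa=h+h''$, integration by parts gives
\begin{equation}\label{green}
\Delta_h(a,b,c)=\sin(c-b)\int_a^b\sin(\theta-a)\,\kappa\,d\theta+\sin(b-a)\int_b^c\sin(c-\theta)\,\kappa\,d\theta .
\end{equation}

Consider a curve $t=\rho(\theta)$ with $\rho$ continuous and positive, and take $h=1/\rho$. We say that $\rho$ has a \emph{dent} over an open interval $U$ if $\Delta_h(a,b,c)<0$ for some triple in $U$. This means that the point of direction $b$ lies strictly between the origin and the chord joining the other two points. If $\Delta_h(a,b,c)>0$ for some triple, we speak of a \emph{bump}. We shall use three facts.
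\begin{itemize}
\item[(D1)] A dent or a bump persists under uniformly small changes of $\rho$.
\item[(D2)] A smooth $\rho$ has a dent (resp.\ a bump) over $U$ if and only if $\kappa$ is negative (resp.\ positive) somewhere in $U$. The function $\kappa$ has the sign of the curvature, so its zeros are the inflection points.
\item[(D3)] If two smooth curves $t=\rho(\theta)$ and $t=\sigma(\theta)$ cross transversally in the direction $z$, then $\max(\rho,\sigma)$ has a dent over every open interval containing $z$.
\end{itemize}
The first is clear, and the second follows from \eqref{green}. For the third, $h=\min(1/\rho,1/\sigma)$ satisfies $\eta^{-2}\Delta_h(z-\eta,z,z+\eta)\to h'(z^+)-h'(z^-)<0$ as $\eta\to0^+$.

Call a real polynomial $f(x,y)$ of degree $2k$, or the curve it defines, \emph{nested} if $f$ has $k$ distinct zeros on each open ray from the origin and is positive far away. On a line through the origin these $2k$ zeros exhaust the degree, so they are simple. Hence the curve is hyperbolic, and consists of $k$ ovals $t=\rho(\theta)$ with $\rho$ analytic. These $k$ functions, in decreasing order, are the \emph{radii} of $f$. Being nested is an open condition, and the radii vary continuously with $f$. The radii of a product of nested polynomials are those of its factors, sorted in decreasing order on each ray.

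\begin{lemma}\label{smooth}
Let $P$ be a product of nested polynomials, no three of which vanish at the same real point. Let $L$ be a polynomial with $\deg L\le\deg P$ such that $L\,\partial_t^2P>0$ wherever two factors vanish. Then $P-\epsilon L$ is nested for small $\epsilon>0$, and its radii tend uniformly to those of $P$ as $\epsilon\to0$.
\end{lemma}

\begin{proof}
Fix a ray, and enclose the distinct zeros of $P$ on it in short disjoint intervals. On nearby rays and for small $\epsilon$, the signs of $P-\epsilon L$ at the ends of these intervals are those of $P$ on the fixed ray. So an interval around a simple zero of $P$ contains a zero of $P-\epsilon L$. Around a double zero, $P-\epsilon L$ has the sign of $L$ at both ends, and the opposite sign at the zeros of $P$ in between. This interval thus contains two zeros of $P-\epsilon L$. We conclude by compactness of the set of rays.
\end{proof}

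\subsection{Hyperbolic curves with prescribed dents}

Put $q=x^2+y^2-1$ and $f_1=q+xy$. The ellipse $f_1=0$ has radius $R_1=(1+\sin\theta\cos\theta)^{-1/2}$. It crosses the unit circle transversally at $Z_1=\{0,\frac\pi2,\pi,\frac{3\pi}2\}$, and $R_1<1$ on $(0,\frac\pi2)$. Let $M$ be the curve of radius $\mu=\max(R_1,1)$. Note that $\mu$ has a bump over every open interval. We fix $d\ge2$ and write $N=2d(d-1)=4+8+\dots+4(d-1)$.

\begin{prop}\label{dents}
Let $Z$ consist of $Z_1$ and of any $N-4$ points of $(0,\frac\pi2)$, and let $U_z\ni z$, for $z\in Z$, be disjoint open intervals. There are non-singular nested curves of degree $2d$ whose first radius is arbitrarily close to $\mu$ and has a dent over every $U_z$.
\end{prop}

\begin{proof}
For $k=2,\dots,d-1$ in turn, let $Z_k$ consist of the smallest and the $4k-1$ largest points of $Z$ not used so far. Join the points of $Z_k$ in pairs by $2k$ lines, and let $L_k$ be the product of their equations. On the unit circle $L_k$ vanishes exactly on $Z_k$, with simple zeros. The sets $Z_j$ with $j<k$ lie in one arc of the complement of $Z_k$, and those with $j>k$ lie in the next arc. So we may assume that $L_k$ is positive on the former and negative on the latter. Put also $Z_d=\emptyset$ and $L_d=1$, and define
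$$f_k=q\,f_{k-1}-\epsilon_kL_k\qquad(2\le k\le d),$$
where $\epsilon_2,\epsilon_3,\dots$ are positive and successively small enough. The zeros of $f_k$ on the circle are the points of $Z_k$. We claim that $f_k$ is nested, and that its first radius $R_k$ satisfies:
\begin{itemize}
\item[(a)] $R_k-1$ has a simple zero at each point of $Z_k$, and is negative on $Z_j$ for $j>k$;
\item[(b)] if $z\in Z_j$ with $j<k$, then $R_k>1$ on $U_z$, and $R_k$ has a dent over $U_z$.
\end{itemize}

This holds for $k=1$; assume it for $k-1$. At the points of $Z_{k-1}$, both $L_k$ and $\partial_t^2(qf_{k-1})=2\,\partial_tq\,\partial_tf_{k-1}$ are positive. By Lemma \ref{smooth}, $f_k$ is nested and $R_k$ is as close as we wish to $\max(R_{k-1},1)$.

Let $z\in Z_j$ with $j\ge k$. Since $R_{k-1}(z)<1$, all radii of $f_k$ but the first are less than $1$ at $z$. So $R_k(z)-1$ has the sign of $-f_k(z)=\epsilon_kL_k(z)$. For $j=k$ we have moreover $R_k'(z)=-\partial_\theta f_k/\partial_tf_k\ne0$. This gives (a).

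Let $z\in Z_j$ with $j<k$. Then $\max(R_{k-1},1)$ has a dent over $U_z$, by (D3) if $j=k-1$ and by (b) otherwise. So does $R_k$, by (D1). On the arc $U_z$ of the circle we have $f_k=-\epsilon_kL_k<0$, whence $R_k>1$. This gives (b).

Since $R_k$ is close to $\max(R_{k-1},1)$ at each step, $R_d$ is close to $\mu$. A small generic change of the coefficients of $f_d$ makes the complex projective curve non-singular and keeps the dents.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $Z$ consist of $Z_1$, of $N-r$ points of $(0,\frac\pi{12})$, and of $r-4$ points of $(\frac\pi{12},\frac{5\pi}{12})$. Proposition \ref{dents} provides non-singular nested curves $C_n$ of degree $2d$ whose first radii tend uniformly to $\mu$ and have dents over intervals shrinking to the points of $Z$. We show that $C_n$ is as required when $n$ is large.

\smallskip
\emph{Inflection points.} By (D1) and (D2), the curvature of the outer oval is negative at some point near each $z\in Z$, and positive at some nearby point on either side. This yields $2N=2d(2d-2)$ inflection points, and Klein's inequality allows no others. Hence $C_n$ is maximally inflected, and the curvature of the outer oval is negative exactly on $N$ intervals $I_z$, which shrink to the points $z\in Z$. Call \emph{gaps} the $N$ intervals between them.

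\smallskip
\emph{Line segments.} The extreme points of $\Hull(C_n)$ lie on the outer oval. The directions which contain no extreme point form disjoint open intervals, one for each line segment. Every $I_z$ lies in one of these intervals, because a point of negative curvature is interior to the hull. Conversely each of them contains some $I_z$ by \eqref{green}, because the oval passes through both ends of the segment without containing it. Therefore
\begin{center}
$s(C_n)$ is the number of gaps containing the direction of an extreme point.
\end{center}

This number can be read on $M$. The maximum of $x\cos\theta+y\sin\theta$ on the ellipse is $\sqrt{(4-2\sin2\theta)/3}$. So the tangent to the unit circle at $\theta$ cuts the ellipse if $\sin2\theta<\frac12$, and misses it if $\sin2\theta>\frac12$.

It follows that the arc of $M$ over $[0,\frac\pi{12})$ is interior to $\Hull(M)$. The first $N-r$ gaps, counted from $I_0$, tend to compact subintervals of $[0,\frac\pi{12})$. For large $n$ the oval is interior to $\Hull(C_n)$ over these gaps, so they do not count.

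Each of the other $r$ gaps tends to an interval whose interior contains either a direction with $\sin2\theta>\frac12$, or one of the directions $\frac{3\pi}4,\frac{7\pi}4$ of the major axis of the ellipse. The point $p$ of $M$ in this direction is the only maximizer on $M$ of some linear form. On $\Hull(C_n)$ this form attains its maximum at an extreme point, which tends to $p$. So these gaps all count, and $s(C_n)=r$. \qed

\section{Maximally inflected hyperbolic sextics}\label{sec:sextic}

We now prove Theorem \ref{sextic}. By \eqref{klein}, a non-singular maximally inflected curve has the following property:
\begin{equation}\label{star}
c_p\le3\text{ at every real point, and no real line is tangent at a non-real point.}\tag{$*$}
\end{equation}
In particular the curvature changes sign at each real inflection point, so each oval carries an even number of them.

\subsection{Obstructions}

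\begin{prop}\label{six}
If $C\subset\RP$ is a non-singular maximally inflected hyperbolic curve of degree $2d\ge4$, then its outer oval $O$ has at least six inflection points.
\end{prop}

Choose coordinates $[x:y:w]$ with $[0:0:1]$ inside the smallest oval. For each $\theta$ there are $2d$ distinct real numbers $w$ with $[\cos\theta:\sin\theta:w]\in C$. Let $h(\theta)$ be the $d$-th largest. Then $[\cos\theta:\sin\theta:h(\theta)]$ parametrizes $O$, and its inflection points are the zeros of $\kappa=h+h''$. The next value of $w$ is $-h(\theta+\pi)$, so
\begin{equation}\label{anti}
h(\theta)+h(\theta+\pi)>0.
\end{equation}

We distinguish two cases. The first is a special case of a theorem of Ghomi on spherical curves \cite{Gho}, and has a short direct proof.

\begin{lemma}\label{big}
If $O$ meets every real line, it has at least six inflection points.
\end{lemma}

\begin{proof}
Adding $\alpha x+\beta y$ to $w$ adds $\alpha\cos\theta+\beta\sin\theta$ to $h$. Choose $\alpha,\beta$ so that $\min h$ is as large as possible. The directions where the minimum is attained then lie in no open half-circle. Since $O$ meets the line $w=0$, we have $\min h\le0$, so by \eqref{anti} no two of these directions are opposite. By Carath\'eodory's theorem, three of them, $\theta_1,\theta_2,\theta_3$, cut the circle into arcs shorter than $\pi$.

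By \eqref{anti}, $\theta_i+\pi$ lies in a component $J_i$ of $\{h>0\}$, and each of the three arcs contains one $J_i$. Formula \eqref{green}, with $a,c$ the ends of $J_i$, gives a point of $J_i$ where $\kappa<0$. Now take $a$ and $c$ in two consecutive intervals $J_i$, close to their facing ends, and let $b$ be the $\theta_j$ between them. Then $c-a<\pi$ and $\Delta_h(a,b,c)>0$, so $\kappa>0$ somewhere in $(a,c)$. Thus $\kappa$ changes sign at least six times.
\end{proof}

If $O$ misses a real line, we take this line to be $w=0$, and $C$ becomes a nested curve in the plane $w=1$. We shall regard the imaginary points of $C$ as functions of the real line that contains them, a point of view found in \cite{Vir} and \cite{KO}.

\begin{lemma}\label{three}
A non-singular maximally inflected nested curve $C$ of degree $2d\ge4$ satisfies $s(C)\ge3$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the convex body of all $(\alpha,\beta)$ such that $\alpha x+\beta y\le1$ on $O$, viewed as a set of lines $w=\alpha x+\beta y$. On each complexified line we use the coordinate $\zeta=(x+iy)/(x-iy)$. Complex conjugation becomes $\zeta\mapsto1/\bar\zeta$, and a real point of direction $\theta$ has $\zeta=e^{2i\theta}$.

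A line in the interior of $\Lambda$ contains no real point of $C$. By \eqref{star}, it meets $C$ in $d$ distinct points with $|\zeta|<1$ and in their conjugates. As $\Lambda$ is convex, these points define continuous functions $\zeta_1,\dots,\zeta_d$ on its interior. They extend continuously to $\Lambda$, because the limit values of $\zeta_j$ at a boundary point form a set which is both connected and finite.

A line in $\partial\Lambda$ supports $O$. At each real point of contact the order is even, hence equal to $2$ by \eqref{star}. This point is therefore $\zeta_j=1/\bar\zeta_j$ for exactly one index $j$, which we call its \emph{colour}. The non-real intersections are still simple. So $\zeta_1,\dots,\zeta_d$ are pairwise distinct on all of $\Lambda$, and \emph{each difference $\zeta_j-\zeta_k$ has winding number zero along $\partial\Lambda$}.

By continuity the colour is constant along any arc of $O\cap\partial\Hull(C)$, whereas the two ends of a line segment have different colours. This excludes $s(C)=1$. For the tangents along an arc of colour $1$ we have
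$$\zeta_1-\zeta_2=e^{2i\theta}\,(1-e^{-2i\theta}\zeta_2),$$
and the last factor has positive real part. If $s(C)=0$, we may assume that all of $O$ has colour $1$, and the winding number is $2$, a contradiction.

Suppose $s(C)=2$. Let $\varphi,\psi\in(0,\pi)$ be the angles subtended at the origin by the two segments, and $\ell_1,\ell_2$ those subtended by the two remaining arcs, say of colours $1$ and $2$. Along the first arc, the last factor above goes from $1-e^{-2i\psi}$ to $1-e^{2i\varphi}$, if the segments are suitably named. Its argument goes from $\frac\pi2-\psi$ to $\varphi-\frac\pi2$. So the argument of $\zeta_1-\zeta_2$ changes by $2\ell_1+\varphi+\psi-\pi$. Exchanging the two colours, we find a change of $2\ell_2+\varphi+\psi-\pi$ along the second arc. Since $\ell_1+\ell_2+\varphi+\psi=2\pi$, the winding number is $1$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{six}]
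By Lemmas \ref{big} and \ref{three}, we may assume that $C$ is nested and $s(C)\ge3$. At both ends of a line segment the contact has order $2$, so $\kappa>0$ there. By \eqref{green}, $\kappa<0$ somewhere in between. Each segment thus accounts for two inflection points.
\end{proof}

\subsection{Constructions}

The next proposition completes the proof of Theorem \ref{sextic}. For even $r$ the curves are essentially those of \cite{ABL}; the odd values were obtained there by patchworking.

\begin{prop}
For $3\le r\le12$, some non-singular maximally inflected hyperbolic sextic has exactly $2r$ inflection points on its outer oval.
\end{prop}

\begin{proof}
It suffices to find a sextic $P$ to which Lemma \ref{smooth} applies, whose first radius has $r$ dents and whose second radius has $12-r$ dents, the dents of each radius alternating with bumps over disjoint intervals. Indeed, by (D1) and (D2), a nearby non-singular nested sextic has at least $2r$ and $24-2r$ inflection points on its first two ovals, and Klein's inequality forces equality.

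\smallskip
\emph{The case $r\ge4$.} Write $r=4+2m+e$ with $e\in\{0,1\}$, so that $m+e\le4$. Take $m$ chords of the unit circle with ends in $(0,\frac\pi2)$ and $4-m-e$ chords with ends in $(\frac\pi2,\pi)$, all ends being distinct. If $e=1$, take also the tangent $x=1$. Let $L$ be the product of the equations of these four lines, each positive at the origin, and put $f=qf_1-\epsilon L$ with $\epsilon>0$ small.

The quartic $f$ is nested, with radii $\rho>\sigma$ close to $\mu$ and $\min(R_1,1)$. For $e=0$ this is Lemma \ref{smooth}. For $e=1$ the same proof applies, because $f$ is still negative somewhere near $t=1$ on each ray close to $\theta=0$: at $t=1$ if $\theta\ne0$, and for $t$ slightly less than $1$ if $\theta=0$.

The circle crosses the outer oval transversally at the $2m$ ends in $(0,\frac\pi2)$, and the inner oval at the $8-2m-2e$ other ends. Near each of the $4-e$ points of $Z_1$ where $L>0$, the radius $\rho$ exceeds $1$ and has a dent. If $e=1$, then $\rho$ has the strict local minimum $\rho(0)=1$. Moreover $f(1,y)=y^3(1+y)$, so the curvature changes sign at this point, and $\rho$ has a dent over every open interval containing $0$.

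Put $P=(x^2+y^2-c^2)f$, with $c>1$ close enough to $1$. Lemma \ref{smooth} applies to $P$, with $x\partial_xf+y\partial_yf$ as perturbation. The crossings found above persist. If $e=1$ two more appear near $\theta=0$, transversal since $\rho$ is analytic, and between them the first two radii of $P$ are $c$ and $\rho$. Using (D3), we count $(4-e)+2m+2e=r$ dents on the first radius and $(8-2m-2e)+e=12-r$ on the second.

When $e=1$, the two dents of the first radius near $\theta=0$ are separated by an arc of circle, hence by a bump. Otherwise, dents of the same radius lie near distinct directions fixed before $\epsilon$ and $c$. They are separated by bumps because the two radii are close to $\mu$ and $1$.

\smallskip
\emph{The case $r=3$.} Let $u=x+iy$, $W=3u+2\bar u^2$ and $\omega=e^{2\pi i/3}$. For small $\eta>0$ put
$$Q_j=q-\eta\Re(\omega^jW),\qquad P=Q_0Q_1Q_2 .$$
The three ellipses $Q_j=0$ are close to the unit circle, and are permuted by the rotation $u\mapsto\omega u$. Since $Q_1-Q_2=\sqrt3\,\eta\,y(3-4x)$, the last two cross transversally at four points, close to $(-1,0)$, $(1,0)$ and $(\frac34,\pm\frac{\sqrt7}4)$. There $Q_0=-\frac32\eta\Re W$, and $\Re W$ is close to $-1$, $5$ and $\frac52$ respectively. So one of these points is outside the ellipse $Q_0=0$, and three are inside.

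By symmetry and (D3), the first radius of $P$ has $3$ dents and the second has $9$, separated by arcs of ellipses. Finally $Q_0+Q_1+Q_2=3q$, so wherever two factors vanish, $q$ has the sign of the third, which is that of $\partial_t^2P$. Hence Lemma \ref{smooth} applies with $L=q$.
\end{proof}

\end{document}
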